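# Approximating Optimal Multichannel Access over Finite-State Markov Channels: Quasi-Polynomial Time Is Sufficient and Necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the restless bandit problem in which a user senses $K$ of $N$ independent Markov channels in each slot and observes only those it senses. We determine its approximability under the average reward criterion when each channel has a bounded number $s$ of states. First, a policy that attains a $1-\epsilon$ fraction of the optimal throughput can be computed in time $\exp((\epsilon^{-1}\log N)^{O(s^3)})$, together with an estimate of that throughput to the same accuracy. No indexability, monotonicity, reversibility or mixing condition is needed, and $K$ is arbitrary. Second, the running time cannot be made polynomial. Under the Exponential Time Hypothesis, for large $s$, some constant accuracy requires time $\exp((\log N)^{\Omega(s)})$, even with $K=1$, reversible channels and binary rewards.

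**Index Terms:** Opportunistic access, finite-state Markov channel, restless multi-armed bandit, approximation scheme, computational complexity.

## I. Introduction

### A. Restless Multi-armed Bandit Problem

In a restless bandit, a player activates $K$ of $N$ arms in each slot, and the passive arms change state as well as the active ones. Whittle [1] introduced the model, along with a Lagrangian upper bound and an index heuristic. The heuristic is asymptotically optimal under a stability condition [2], but the general problem is PSPACE-hard [3]. Attention has therefore turned to structured classes, and to how close a computable policy can come to the optimum within each class.

### B. Dynamic Multichannel Access

In one of the most studied classes, each arm is a channel that evolves regardless of the user's actions and reveals its state only when sensed. For two-state channels, Liu and Zhao [4] and Le Ny *et al.* [5] proved indexability and found Whittle's index in closed form. The index policy is optimal for identical, positively correlated channels when $K=1$ [4], [6]. For non-identical channels, both index policies and the Lagrangian bound can miss the optimum by a constant factor [7].

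Fading is usually modeled with more than two states [8], and much less is known in that case.

### C. Main Results

Two of the questions raised in [4] are when a computable policy is optimal, and whether there are computable benchmarks for the optimal performance. We answer the approximate form of both for channels with any fixed number of states.

Theorem 1 gives an approximation scheme. For every $\epsilon>0$, it computes a policy and a benchmark, each within a factor $1-\epsilon$ of the optimal throughput, in time quasi-polynomial in $N$. The channels may be non-identical, periodic or arbitrarily slow, and they may pay huge rewards in very rare states. The policy uses only the numbers of channels in polylogarithmically many classes.

Theorem 2 shows that this form of running time is necessary. Under the Exponential Time Hypothesis (ETH), there is no polynomial-time approximation scheme for $s=44$, and the power of $\log N$ in the exponent must grow at least linearly with $s$. The approximation problem is therefore of intermediate complexity. It is not polynomial unless ETH fails, and it is not NP-hard unless NP has quasi-polynomial algorithms.

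### D. Related Work

The closest result is the $(2+\epsilon)$-approximation of Guha, Munagala and Shi [7] for positively correlated two-state channels with $K=1$. We know of no published approximation scheme, even for two states. For more states, the myopic policy is optimal for identical channels under ordering conditions [9], and index policies have been developed in [10]–[12] without a worst-case ratio. Ortner *et al.* [13] study learning in our model. They merge ages beyond the mixing time and keep ages modulo a common period, which leaves a decision process of size exponential in $N$.

Section III is closely related to the coin theorems and influence bounds for bounded-width branching programs of Brody and Verbin [14], Steinberger [15], and Steinke, Vadhan and Wan [16]. Induction on the width comes from that literature. We prove the multiplicative form that we need. Solan [17] bounds the effect of multiplicative perturbations on a decision process in terms of its number of states, which here is exponential.

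Our grouping of observation times follows the exponential histograms of [18], and our game is an instance of robust dynamic programming [19]. A similar intermediate complexity is known for free games [20].

### E. Organization

Section II states the problem. Section III studies the sensitivity of a single Markov chain. Section IV presents the approximation scheme, and Section V the lower bound. Section VI concludes. The longer proofs are in the appendices.

## II. Problem Statement and Restless Bandit Formulation

Channel $i$ is an irreducible Markov chain $X_i(t)$ with at most $s\ge2$ states. It has transition matrix $P_i$, stationary distribution $\pi_i$ and rewards $r_i(\cdot)\ge0$. All data are rational. The channels are independent and start from their stationary distributions.

In slot $t$, the user chooses a set $U(t)$ of $K$ channels on the basis of its past observations. It sees their states and collects their rewards. The optimal throughput is
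$$J^*=\sup_{\text{policies}}\ \limsup_{T\to\infty}\frac1T\,\mathbb E\sum_{t=1}^T\sum_{i\in U(t)}r_i(X_i(t)).$$

A channel last seen in state $x$, $g$ slots ago, has belief $P_i^g(x,\cdot)$. We call $g$ its *age*. With beliefs as arm states, this is a restless bandit, and $s=2$ gives the model of [4].

## III. Sensitivity of a Markov Chain with Few States

Throughout this section, $Z\ge 2$ is an integer and $\eta=Z^{-50}$. We write $Q'\approx_aQ$ if $e^{-a}Q\le Q'\le e^aQ$ entrywise.

### A. Pivotal Steps

Consider a chain $Y_0,\dots,Y_n$ with transition matrices $Q_1,\dots,Q_n$. Realize it as $Y_t=F_t(Y_{t-1})$, where the values $F_t(x)\sim Q_t(x,\cdot)$ are independent over all $t$ and $x$, and independent of $Y_0$. Let $Y^u$ be the trajectory obtained when $F_u$ alone is replaced by an independent copy $F'_u$. Step $u$ is *pivotal* if $Y^u_n\ne Y_n$. Let $\Phi_n$ be the number of pivotal steps.

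**Lemma 1.** There is an explicit $\Lambda=O_s((\log Z)^{s+1})$, $\Lambda\ge1$, such that for every chain with at most $s+1$ states and $n\le Z^5$ steps, and every random variable $0\le W\le1$,
$$\mathbb E[\Phi_nW]\le\Lambda(\mathbb E W+\eta).$$

*Proof:* See Appendix A. ∎

### B. Perturbing the Transition Probabilities

**Lemma 2.** Take a chain as in Lemma 1 with initial distribution $\mu$, and let $p=\Pr[Y_n\in\mathcal A]$ for a set $\mathcal A$.

(a) If matrices $E_t$ have zero row sums and $|E_t|\le Q_t$ entrywise, then
$$\sum_t\big|\mu Q_1\cdots Q_{t-1}E_tQ_{t+1}\cdots Q_n\mathbf 1_{\mathcal A}\big|\le2\Lambda(p+\eta).$$

(b) If $Q'_t\approx_aQ_t$ are stochastic matrices with $a\le1$, the corresponding probability $p'$ satisfies $p'+\eta\approx_{4a\Lambda}p+\eta$.

*Proof:* Let $h(y)=\Pr[Y_n\in\mathcal A\mid Y_t=y]$. Since the rows of $E_t$ sum to zero,
$$|E_th(x)|\le\sum_{y,y'}Q_t(x,y)Q_t(x,y')|h(y)-h(y')|\le2\Pr[Y_n\in\mathcal A,\ Y^t_n\notin\mathcal A\mid Y_{t-1}=x].$$
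The sum in (a) is therefore at most $2\mathbb E[\Phi_n\mathbf 1\{Y_n\in\mathcal A\}]$, and Lemma 1 applies.

For (b), let $Q_t^{(\theta)}=(1-\theta)Q_t+\theta Q_t'$, with corresponding probability $p_\theta$. We have $|Q_t'-Q_t|\le2aQ_t^{(\theta)}$. By (a), $|dp_\theta/d\theta|\le4a\Lambda(p_\theta+\eta)$, and we integrate over $\theta\in[0,1]$. ∎

### C. Perturbing the Age

Set $D=s!$, $m=s^2D$, $C=s^{m+D}$ and $C_1=16mC+8$. Every stochastic matrix on at most $s$ states satisfies
$$P^{m+D}\le CP^m.\tag{1}$$

To see this, split the first $m$ steps of a path of length $m+D$ into $sD$ segments of $s$ steps. Each segment contains a closed subpath of length at most $s$, and some length $j$ occurs in at least $D$ segments. Deleting $D/j$ of these subpaths leaves a path of length $m$ with the same endpoints and no smaller probability. There are at most $C$ paths of length $m+D$, which proves (1).

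**Lemma 3.** Let $P'\approx_\delta P$ be stochastic matrices on at most $s$ states, with all entries at least $\eta$, and let $a=C_1\Lambda\delta\le1$. If $1\le g,g'\le Z^5$, $g\equiv g'\pmod D$ and $|g-g'|\le\delta\min(g,g')$, then $(P')^{g'}\approx_aP^g$.

*Proof:* All powers have entries at least $\eta$. Lemma 2(b) thus gives $(P')^{g'}\approx_{8\Lambda\delta}P^{g'}$.

For $j\ge m$, write $P^j$ as $\lfloor j/m\rfloor$ steps of $P^m$ followed by a remainder. Apply Lemma 2(a) with $E=(P^{m+D}-P^m)/C$ at each of these steps, as (1) allows. The matrices commute, so all terms of the sum are equal, and
$$|P^{j+D}-P^j|\le\frac{8mC\Lambda}{j}P^j .$$

If $g\ne g'$, then $\min(g,g')\ge D/\delta\ge16mC\Lambda$. Applying the last bound at most $\delta\min(g,g')$ times gives $P^{g'}\approx_{16mC\Lambda\delta}P^g$. ∎

## IV. An Approximation Scheme

Scale the rewards so that the largest stationary mean reward of a channel is $1$. Then $J^*\ge1$. Given $\epsilon\in(0,1)$, set
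$$Z=\lceil c_sN/\epsilon\rceil,\qquad H=Z^4,\qquad \delta=\frac1{\lceil100C_1\Lambda^2/\epsilon\rceil},\qquad a=C_1\Lambda\delta\le\frac{\epsilon}{100\Lambda},$$
where $c_s$ is a large constant that depends only on $s$.

The policy restarts in every *frame*, whose slots are numbered $-ND,\dots,H$. A frame has at most $2H$ slots. Its slots up to $0$ form a set-up phase, in which channel $i$ is sensed in slot $-iD$ and all other observations are ignored.

### A. Regularizing the Channels

Perturbing the transition matrices directly could destroy the contribution of a rare state with a huge reward. We perturb their time reversals instead.

**Lemma 4.** One can compute in polynomial time a *regularized system* of $N$ stationary channels on the same state sets with the following properties. Its transition probabilities are at least $Z^{-29}$, and its stationary mean rewards are at most $1$. Its rewards are at most $Z^{15}$, and each is $0$ or of the form $Z^{-2}(1+\delta)^j$ with $j\ge0$. Moreover:

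1. Let $V$ be its optimal expected reward in slots $1,\dots,H$ for a user who is told all states in slot $0$. Then $V\ge H((1-\delta)J^*-3/Z)$.
2. A policy for one frame that earns $A$ in slots $1,\dots,H$ of the regularized system earns at least $A-2H/Z$ in the original system.

*Proof:* Drop the channel index. Let $\gamma=Z^{-7}$, let $P^*(y,x)=\pi(x)P(x,y)/\pi(y)$, and let $\mu=(1-\gamma)\pi+\gamma\cdot\text{uniform}$. Define
$$\tilde P^*(y,x)=(1-\gamma)P^*(y,x)+\gamma\mu(x).$$
Its stationary distribution is $\tilde\pi=\gamma\sum_{k\ge0}(1-\gamma)^k\mu(P^*)^k$, which is within total variation distance $\gamma$ of $\pi$.

Let $\tilde P$ be the time reversal of $\tilde P^*$, and let $\tilde r=\pi r/\tilde\pi$. The entries of $\tilde P^*$ and $\tilde\pi$ are at least $\gamma^2/s$. Hence $\tilde P\ge\gamma^4/s^2\ge Z^{-29}$ and $\tilde r\le Z^{15}$.

In either system, the expected reward from channel $i$ in slot $t$ is
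$$\sum_y\pi_i(y)r_i(y)\Pr[i\in U(t)\mid X_i(t)=y],$$
with the same weights $\pi_i(y)r_i(y)$. Given $X_i(t)=y$, generate the earlier states of the frame backward in time. Their distributions in the two systems differ by at most $2HN\gamma$ in total variation. So the expected rewards of any policy differ by at most $2HN^2\gamma\le2/Z$ per slot.

Now round $\tilde r$ down to the stated grid. This loses at most a fraction $\delta$ of the reward, plus $1/Z$ per slot, and claim 2 follows.

By the Markov property and stationarity, no policy earns more in $H$ consecutive slots than the best user who is told all states just before them. That user therefore earns at least $HJ^*$ in the original system, which gives claim 1. ∎

From now on, $P_i$, $\pi_i$ and $r_i$ refer to the regularized system.

### B. Channel Classes

Two channels have the same *type* if they have the same state set and rewards, and their corresponding transition probabilities lie between the same consecutive powers of $1+\delta$.

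Call a dyadic interval $I$ of slots before $t$ *old* if $|I|=1$ or $|I|\le\delta(t-\max I)$. The maximal old intervals partition the past, and they can only merge as $t$ grows. A maximal old interval of length $2^k$ lies within $2^{k+1}(1+1/\delta)$ slots of $t$, because its parent is not old. So $O(\delta^{-1}\log H)$ of them meet the frame.

A *group* consists of the slots of the frame in one maximal old interval that have one residue modulo $D$. The *class* of a channel consists of its type, its last observed state, and the group of the slot in which it was last sensed. The number of classes is
$$\mathcal C=O_s\big((\delta^{-1}\log Z)^{s^2+s+1}\big)=O_s\big((\epsilon^{-1}\log 2N)^{O(s^3)}\big).$$
By Lemma 3, any two channels in the same class have beliefs related by $\approx_a$.

### C. The Sensing Game

The user records only the number of channels in each class, and an adversary supplies the details that have been forgotten.

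In each slot $t=1,\dots,H$, the user chooses how many channels to sense from each class, $K$ in total. These channels are resolved one at a time, in a fixed order of classes. For a channel last seen in state $x$, the adversary names any channel $j$ of its type and any slot $t'$ of its group. The new state is drawn from $P_j^{t-t'}(x,\cdot)$. The user collects the reward, and the class counts are updated.

This is a finite zero-sum game of perfect information. Let $A$ be its value, averaged over the outcome of the set-up phase. The regularized system behaves like one particular adversary, so the user's optimal strategy earns at least $A$ in that system.

The main step is to show that the adversary can do little harm. This is not immediate, since it may distort each of polynomially many observations by a factor $e^{\pm a}$, and $a$ is only inverse polylogarithmic.

**Lemma 5.** $A\ge(1-10a\Lambda)V-12mC\Lambda N^2-1$.

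*Proof:* See Appendix B. ∎

### D. The Algorithm and Its Performance

> **Computing a policy and a benchmark within accuracy $\epsilon$**
> 1. Regularize the channels as in Lemma 4.
> 2. Solve the sensing game by backward induction and compute $A$.
> 3. Output $\hat J=(A-2H/Z)/(H+ND+1)$.
> 4. Output the policy that, in each frame, runs the set-up phase and then follows the user's optimal strategy.

**Theorem 1.** Fix $s$. For all $N$, $K$ and $\epsilon$, this deterministic algorithm outputs a number $\hat J$ with
$$(1-\epsilon)J^*\le\hat J\le J^*,$$
and a policy with throughput at least $\hat J$. Its running time is a polynomial in the input length multiplied by
$$\exp\Big(O_s\big((\epsilon^{-1}\log 2N)^{O(s^3)}\big)\Big).$$

*Proof:* By Lemma 4 and stationarity, the policy earns at least $A-2H/Z$ in every frame. Its throughput is thus at least $\hat J$, and $\hat J\le J^*$.

Next combine Lemmas 4 and 5 with $J^*\ge1$. The relative losses are at most
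$$10a\Lambda,\qquad\delta,\qquad 5/Z,\qquad(12mC\Lambda N^2+1)/H,\qquad(ND+1)/H.$$
Each is at most $\epsilon/10$ when $c_s$ is large, so $\hat J\ge(1-\epsilon)J^*$.

A position of the game consists of the slot, the class counts, and the counts of channels awaiting resolution. There are $H(N+1)^{O(\mathcal C)}$ positions. At each, the user has at most $(N+1)^{\mathcal C}$ moves and the adversary at most $2HN$. The distribution of the initial position is computed by adding one channel at a time. All probabilities have a common denominator of polynomial length, and a play has at most $HK$ random moves. Exact arithmetic therefore involves only numbers of polynomial length. ∎

## V. A Lower Bound on the Complexity

A system of $N$ channels supports on the order of $\log N$ well-separated time scales, and one channel can use on the order of $s$ of them. This gives $(\log N)^{\Omega(s)}$ distinguishable kinds of channel, enough to name the vertices of a graph of that size. The notation of this section and of Appendices C–E is independent of Sections III and IV.

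### A. The Starting Problem

ETH states that 3-SAT with $n$ variables requires time $2^{\Omega(n)}$. We use a standard consequence of the sparsification lemma [21], the quasi-linear PCP theorem [22], and the linear-size reductions of [23].

*Fact.* Under ETH there are constants $D_0$ and $\delta_0>0$ such that, for every $\xi>0$, no algorithm with running time $2^{O(n^{1-\xi})}$ estimates within $\delta_0n$ the minimum vertex cover size of $n$-vertex graphs with degrees at most $D_0$.

Fix such a graph, with edge set $\mathcal E$ and minimum vertex cover size $\tau$. A *demand* is an edge or a singleton $\{v\}$, and each singleton is included twice. There are $M=|\mathcal E|+2n$ demands.

Fix an integer $c\ge2$. Choose a rational $\zeta\in(0,1/10]$ with $16\zeta(2+D_0/2)\le\delta_0$, and a rational $\Delta>0$ with $\Delta^\zeta\le\zeta/2$. Define the constants
$$d=10c,\qquad\varphi=\frac1{d+1},\qquad\kappa=\ln\frac1\Delta,\qquad u=\frac{d(d+1)/2+8c}{\zeta^2}+1-\Delta,$$
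$$\Gamma=\frac{\varphi}{1+u}-\frac{\varphi}{1+u+\Delta},\qquad\theta=\zeta\Gamma .$$
All $o(1)$ terms are taken as $n\to\infty$, uniformly over graphs and policies.

### B. Encoding the Graph in Time Scales

Take a prime $q\in[n^{1/c},2n^{1/c}]$. Give each vertex a distinct polynomial of degree less than $c$ over $\mathbb F_q$. Its *codeword* lists the values of that polynomial at $2c$ fixed points. Distinct codewords agree in at most $c-1$ positions. We form words of length $5c$ over $\{0,\dots,q\}$ as follows.

- A vertex receives its codeword twice, followed by $c$ zeros.
- A singleton demand receives its vertex's codeword, $2c$ symbols $q$, and $c$ zeros.
- An edge whose two codewords agree in $j$ positions receives these codewords, $c-j$ zeros, and $j$ ones.

The words of a vertex $v$ and a demand $e$ agree in exactly $3c$ positions if $v\in e$, and in at most $3c-2$ positions otherwise.

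Replace each symbol $w$ by the pair $(w,q-w)$, obtaining words $\bar w$ of length $d$. Put
$$a_l(v)=(2q+2)l+2\bar w_l(v),\qquad b_l(e)=(2q+2)l+2\bar w_l(e)+1 .$$
Different values of $l$ occupy disjoint ranges, all below $h=(2q+2)(d+1)$. An agreement in the original words produces two inequalities $a_l<b_l$, and a disagreement produces one. Hence
$$\#\{l:a_l(v)<b_l(e)\}\ \begin{cases}=8c,&v\in e,\\ \le8c-2,&v\notin e.\end{cases}\tag{2}$$

### C. The Channels

Let $G=n^{10}$, let $T_j=G^{h+j}$ for $0\le j\le3$, and let $\omega=G^{-h-4}$. Let $R_0$ be an integer within $1$ of $\kappa T_0\varphi/(u+\Delta)$. Put
$$\theta_1=\frac\theta M\Big(1-\frac\theta M\Big)^{M-1},\qquad\sigma=3\Gamma\theta_1,\qquad T_4=\frac{R_0}{\sigma\omega}.$$

A *$(\rho,T)$-switch* is a two-state chain that is on with stationary probability $\rho$, and that turns off with probability $1/T$ per slot.

A *star* has a center and several leaves. A leaf with *lifetime* $T$ and *weight* $p$ is entered from the center with probability $p/T^2$, and returns to the center with probability $1/T$. Otherwise the star stays where it is.

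We take $K=1$ and use three kinds of channel. Switches and stars are independent.

- **Context channels.** Each demand $e$ has one channel. It consists of a $(\theta/M,T_3)$-switch and a star with $d$ leaves. Leaf $l$ has lifetime and weight both equal to $G^{b_l(e)}$.
- **Pool channels.** Each vertex $v$ has $G\lceil T_4\rceil$ channels. Each consists of an $(\omega,T_4)$-switch and a star with $d+1$ leaves. Leaf $l\le d$ has lifetime $G^{a_l(v)}$ and weight $l(l+1)/\zeta^2$. The last leaf has lifetime $T_0$ and weight $d+1$.
- **Backup channels.** There are $GT_2$ channels. Each is a star with one leaf, of lifetime $T_2$ and weight $u/\varphi$.

A channel pays $1$ when its star is at a leaf and its switch, if it has one, is on. Otherwise it pays $0$. All channels are reversible and aperiodic, with at most $20c+4$ states, and
$$\log N=O(n^{1/c}\log n).\tag{3}$$

### D. The Optimal Throughput

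The *context* of a slot is the set of demands whose switches are on. A slot is *free* if its context is empty, or if its context is $\{e\}$ and the star of $e$ is at the center. No context channel pays in a free slot.

A *run* is a maximal stay of a pool or backup channel's star at a leaf. It is *known* once it has been observed. A pool channel is *tracked* from the time its switch is seen on until that switch turns off. We distinguish two kinds of sensing:

- A *search* senses an untracked pool channel.
- A *look* senses a backup or tracked channel that is not in a known run.

The *credit* of a look is the number of free slots in the remainder of the run that it discovers, computed as if the present context persisted. The credit is zero if no run is discovered.

Conditional expectations below are given the past observations and the following *side information*: the states of the context channels so far, the ends of known runs, and the times at which tracked channels have switched off.

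**Lemma 6.** A look discovers a run with probability $o(1)$. Up to $o(1)$, the expected credit of a look at age $g$ is at most the following.

| Context | Channel | Bound |
|---|---|---|
| empty | any | $u/\varphi$ |
| $\{e\}$ | backup | $u$ |
| $\{e\}$ | pool of $v\in e$ | $u+\Delta-e^{-g/T_0}$ |
| $\{e\}$ | pool of $v\notin e$ | $u+\Delta-2/\zeta^2$ |

Suppose that the slot is free and the channel was last seen at the center. Then a backup channel attains its bounds within $o(1)$ if $g\ge\sqrt G\,T_2$. The third bound is attained within $o(1)$ if $g\ge T_0/\sqrt G$, and leaves $1,\dots,d$ contribute $u+\Delta-1$ of it.

*Proof:* See Appendix C. ∎

A pool is thus better than the backup channels only when its vertex belongs to the current demand and its channels are well rested. Resting them requires about $R_0$ tracked channels. The searches that maintain this many cost a fraction $\sigma$ of all slots, and serving a demand gains $\Gamma\theta_1=\sigma/3$. The best pools to maintain therefore form a minimum vertex cover.

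**Lemma 7.** Let
$$\lambda_0=\frac{(1-\theta/M)^M}{1+u/\varphi}+\frac{M\theta_1\varphi}{1+u}.$$
For all large $n$,
$$\big|J^*-(1-\lambda_0)-\Gamma\theta_1(|\mathcal E|-\tau)\big|\le7\zeta\Gamma\theta .$$

*Proof:* Appendix D proves the upper bound on $J^*$, and Appendix E the lower bound. ∎

**Theorem 2.** Assume ETH. For every integer $c\ge2$ there is an $\epsilon>0$ such that, for every $\alpha<c$, no algorithm with running time $\exp(O((\log N)^\alpha))$ estimates $J^*$ within a factor $1\pm\epsilon$ for $s=20c+4$. This holds for inputs of length polynomial in $N$, with $K=1$, reversible aperiodic channels, and rewards in $\{0,1\}$. In particular, there is no polynomial-time approximation scheme for $s=44$.

*Proof:* Take $\epsilon=\zeta\Gamma\theta$. Since $J^*\le1$ and $\theta_1\ge\theta/(2M)$, Lemma 7 converts an estimate of $J^*$ into an estimate of $\tau$ with error at most $16\zeta M\le\delta_0n$. By (3), constructing the instance and running the algorithm take time $2^{O(n^{1-\xi})}$ for some $\xi>0$. This contradicts the Fact. ∎

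If ETH holds for randomized algorithms, the bound also applies to policies. No policy averages more than $J^*$ over a finite horizon, because it could be restarted repeatedly. Suppose that a policy could be computed and run within the stated time, and that it averaged $(1-\epsilon/2)J^*$ over that run. Simulating it would then estimate $J^*$.

## VI. Conclusion

For channels with a bounded number of states, the optimal throughput of dynamic multichannel access can be approached to any accuracy in quasi-polynomial time. Under ETH, polynomial time does not suffice. The power of $\log N$ in the exponent lies between $\Omega(s)$ and $O(s^3)$. We have not closed this gap, and our lower bound does not apply to fewer than 44 states. The scheme is a statement about complexity, and its constants are too large for practical use.

## Appendix A: Proof of Lemma 1

We use induction on a larger class of chains. At each time there are at most $k$ *live* states, which may depend on the time, and one absorbing state $\partial$. We set $\Phi_n=0$ if $Y_n=\partial$, and call $Y^u$ the *branch born at $u$*.

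Let $\bar n=Z^5$ and $\ell=\lceil\log_2((s+1)Z^{10s+65})\rceil$. Define
$$\Lambda_k=(21\ell)^k,\qquad\eta_0=0,\qquad\eta_k=\bar n^2\eta_{k-1}+2^{-\ell}.$$
Then $\eta_k\le Z^{-55}$ for $k\le s+1$. We claim that
$$\Pr[\Phi_n>\Lambda_k]\le\eta_k\quad\text{for all }n\le\bar n .$$
Since $\Phi_n\le Z^5$, this proves the lemma with $\Lambda=\Lambda_{s+1}$.

The case $k=0$ is trivial. Assume the claim for $k-1$, and let $L=\Lambda_{k-1}+2$.

**Step 1: Branches that remain live.** If $Y_t$ is live, let $A_t$ count the $u\le t$ with $Y^u_t\notin\{Y_t,\partial\}$. Otherwise let $A_t=0$.

Fix $u\le t$. Condition on everything up to time $u$, and on a trajectory $Y^u_u,\dots,Y^u_t$ that stays live. After time $u$, this reveals only the map values along that trajectory. Delete its states, and redirect every transition into them to $\partial$. What remains is a chain with at most $k-1$ live states and independent map values.

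If $u$ is the smallest index counted by $A_t$, then $Y$ survives to time $t$ in the reduced chain. Every other index counted by $A_t$ is pivotal in that chain. The induction hypothesis and a union bound over $u$ and $t$ give
$$\Pr[A_t\ge L\text{ for some }t]\le\bar n^2\eta_{k-1}.\tag{4}$$

**Step 2: Branches that are absorbed.** Say that a branch *dies first* if it reaches $\partial$ by time $n$ and strictly before $Y$ does. Let $B$ count these branches, so that $\Phi_n\le A_n+B$.

Exchanging $F_u$ and $F'_u$ exchanges $Y$ and $Y^u$. Hence $\mathbb EB$ equals the expected number of branches that are still live when $Y$ is absorbed. If $Y$ is absorbed at time $t$, there are at most $A_{t-1}+1$ of them. By (4),
$$\mathbb EB\le L+\bar n^3\eta_{k-1}\le2L .$$
The same bound holds conditionally for the branches born after any stopping time.

Let $t_0=0$. Let $t_{j+1}$ be the first time by which at least $4L$ branches born after $t_j$ have died first. By Markov's inequality, each of these times is reached with conditional probability at most $1/2$. So $\Pr[t_\ell\le n]\le2^{-\ell}$.

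Outside the event in (4), at most $6L$ branches die first during $(t_j,t_{j+1}]$. At most $L$ of them were born by time $t_j$. Of the others, fewer than $4L$ die before $t_{j+1}$, and at most $L$ die at $t_{j+1}$. Therefore $\Phi_n\le(6\ell+1)L\le\Lambda_k$, except with probability $\eta_k$. ∎

## Appendix B: Proof of Lemma 5

Fix an optimal strategy of the adversary. It suffices to give a randomized strategy for the user that earns the stated amount against it.

The user labels the channels $1,\dots,N$ and runs a deterministic policy achieving $V$ on simulated paths $Y_i$. Here $Y_i(0)$ is the state of channel $i$ seen in the set-up phase. When this policy senses $i$, the user senses a channel from the class of $i$ and regards it as channel $i$. We write $X_i$ for the state of that channel in the game, and usually drop the index $i$.

**Step 1: The coupling.** Suppose that the channel is sensed in slot $t$, and was last seen in state $x$ in slot $t-g$. By Lemma 3, the adversary's distribution satisfies $\nu\approx_aP^g(x,\cdot)$. Put
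$$f=\frac{\nu}{P^g(x,\cdot)},\qquad h_u=P^{t-u}f,\qquad Q_u(z,z')=\frac{P(z,z')h_u(z')}{h_{u-1}(z)}.$$
The matrices $Q_u$, $t-g<u\le t$, are stochastic. They satisfy $Q_u\approx_{2a}P$, and they carry $x$ to $\nu$.

Generate $X$ over these slots with the matrices $Q_u$. For $u\ge1$, also generate $Y$ with $P$, coupled to $X$ as follows.

- If $X_{u-1}\ne Y_{u-1}$, the two move independently.
- If $X_{u-1}=Y_{u-1}$, then $X$ copies the move of $Y$ with probability $1-2a$. Otherwise it moves independently, according to the residual matrix $Q_u-(1-2a)P$. The entries of this matrix lie between $0$ and those of $5aP$.

Then $X_t$ has distribution $\nu$, and the paths $Y_i$ are independent stationary chains. The user can realize this coupling. It receives $X_t$ from the game and samples the other variables from their conditional distribution.

**Step 2: The probability of disagreement.** Equivalently, we may first generate all the simulated paths, denoted $\mathcal Y$, and then generate the moves of the $X_i$ in their original order. The paths $\mathcal Y$ determine the sensing schedule.

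Fix a slot $t$ in which channel $i$ is sensed. Let $\alpha_u(z)$ be the probability, given $\mathcal Y$, that an independent $P$-chain in state $z$ at time $u$ avoids $Y$ at all times $u,\dots,t$.

While $X$ avoids $Y$, it uses rows within a factor $e^{\pm2a}$ of those of $P$. These rows may depend on everything generated earlier. By backward induction, the probability of avoidance is largest for some fixed sequence of such matrices. Apply Lemma 2(b), adding one absorbing state to record a meeting with $Y$. The probability of avoidance is then at most $2(\alpha_u(z)+\eta)$.

If $X_t\ne Y_t$, the final stretch of disagreement begins either at time $0$ or with a residual move. The conditional distribution of $X_0$ is at most $2P^{iD}(Y_0,\cdot)$, because $h_0\le2$. In the representation of Section III-A,
$$\sum_{u=1}^t\sum_zP(Y_{u-1},z)\alpha_u(z)=\mathbb E[\Phi_t\mid\mathcal Y].$$
Writing $\psi_t=\sum_zP^{iD}(Y_0,z)\alpha_0(z)$, we obtain
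$$\Pr[X_t\ne Y_t\mid\mathcal Y]\le4(\psi_t+\eta)+10a\big(\mathbb E[\Phi_t\mid\mathcal Y]+H\eta\big).\tag{5}$$

**Step 3: The initial offset.** Fix a state $y$. Let $\xi$ be a stationary $P$-chain independent of the maps, let $F_{1:t}=F_t\circ\dots\circ F_1$, and put
$$\beta_t(j)=\Pr[F_{1:t}(\xi_0)=y,\ F_{1:t}(\xi_j)\ne y].$$
Then $\mathbb E[\psi_t\mathbf 1\{Y_t=y\}]=\beta_t(iD)$. By stationarity and a union bound, $\beta_t(iD)\le i\beta_t(D)$.

For $t\ge m$, drop the requirement of avoidance before time $m$ and use (1):
$$\beta_t(D)\le C\,\mathbb E\Big[\mathbf 1\{Y_t=y\}\sum_zP^m(Y_0,z)\alpha_m(z)\Big].$$
The expectation is the probability that $Y_t=y$ and that resampling $F_1,\dots,F_m$ changes $Y_t$. Resampling these maps one at a time bounds it by $\sum_{u=1}^m\Pr[Y_t=y,\ Y_t^u\ne y]$.

Each term of this sum depends only on $t-u$. For fixed $u$, its sum over $u\le t\le H$ is therefore at most $\mathbb E[\Phi_H\mathbf 1\{Y_H=y\}]$. By Lemma 1 and $\pi(y)\ge\eta$, this is at most $2\Lambda\pi(y)$. Including the terms with $t<m$ gives
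$$\sum_{t=1}^H\beta_t(D)\le3mC\Lambda\,\pi(y).$$
Since $\sum_y\pi(y)r(y)\le1$,
$$\sum_{t=1}^H\mathbb E[r(Y_t)\psi_t]\le3mC\Lambda N.\tag{6}$$

**Step 4: The total loss.** The user collects the simulated reward whenever $X_t=Y_t$. Multiply (5) by $r_i(Y_i(t))\mathbf 1\{i\in U(t)\}$, take expectations, and sum over $i$ and $t$.

By (6), the terms in $\psi_t$ total at most $12mC\Lambda N^2$. Apply Lemma 1 with $W=Z^{-15}r_i(Y_i(t))\mathbf 1\{i\in U(t)\}$. The terms in $\Phi_t$ then total at most $10a\Lambda V$, plus a multiple of $\eta$. All the multiples of $\eta$ together are at most $NHZ^{15}\eta(4+10aH+10a\Lambda)\le1$. ∎

## Appendix C: Proof of Lemma 6

Consider a leaf with lifetime $T$ and weight $p$. Decompose according to the time at which the leaf was last entered. A look at age $g$ discovers a run there with probability at most
$$\sum_{j<g}\frac p{T^2}\Big(1-\frac1T\Big)^j=\frac pT\Big(1-\Big(1-\frac1T\Big)^g\Big).\tag{7}$$
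We take $g=\infty$ for a channel that has never been sensed. If the channel was last seen at the center, it is there at each later time with probability $1-o(1)$. The bound (7) is then attained up to a factor $1-o(1)$.

A discovered run survives $k$ more slots with probability $(1-1/T)^k$. All but an $o(1)$ fraction of its expected length comes from $T/\sqrt G\le k\le T\sqrt G$.

Suppose that the context is $\{e\}$, and that exactly $j$ leaves of the star of $e$ have lifetime less than $T$. These lifetimes are at most $T/G$, and the others are at least $TG$. During $k$ slots, the slower leaves are neither entered nor left, with probability $1-o(1)$. The star restricted to the faster leaves is symmetric and mixes in $O(T/G)$ slots. So the slot $k$ steps ahead is free with probability at most $1/(j+1)+o(1)$. Equality holds up to $o(1)$ if the present slot is free.

The leaf therefore contributes $p(1-e^{-g/T})/(j+1)$ to the expected credit, up to $o(1)$, as an upper bound in general and exactly under the stated conditions.

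For the backup leaf and the last pool leaf, $j=d$. They contribute at most $u$ and $1-e^{-g/T_0}$, respectively. For pool leaf $l\le d$, we have $j+1=l$ if $a_l(v)<b_l(e)$, and $j+1=l+1$ otherwise. At large age it contributes
$$\zeta^{-2}\big(l+\mathbf 1\{a_l(v)<b_l(e)\}\big).$$
Summing over $l$ and using (2) gives the last two rows of the table.

In the empty context, the expected credit is at most the sum of the weights. For a pool channel this sum is at most $(d+1)(d(d+1)/(2\zeta^2)+1)\le u/\varphi$. ∎

## Appendix D: Proof of the Upper Bound in Lemma 7

Give the user the side information, which can only help. Call a slot *lost* if it pays nothing. Averages below are long-run time averages. An $o(1)$ term may vary over time, provided that its expected average is $o(1)$.

Let $y_v$ be the number of tracked channels in pool $v$, divided by $R_0$. A demand $e$ is *served* if $\sum_{v\in e}y_v>1-2\zeta$. Define
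$$\lambda=\begin{cases}1/(1+u/\varphi),&\text{if the context is empty},\\ \varphi/(1+u+\Delta),&\text{if it is }\{e\}\text{ and }e\text{ is served},\\ \varphi/(1+u+\zeta\Delta),&\text{if it is }\{e\}\text{ and }e\text{ is not served},\\0,&\text{otherwise}.\end{cases}$$

A search finds a switch on with probability at most $\omega$. The channel is then tracked for at most $T_4$ slots on average. Hence the tracked sets change at average rate at most $2\omega$. Also, up to $o(1)$, the average of $\mathbb E[\sigma\sum_vy_v]$ is at most the rate of searches.

**Step 1: An inequality for each cell.** Divide time into *cells* of $T_1$ slots, and evaluate $\lambda$ and $y$ at the start of each cell. A cell is *shielded* if a known backup run is in progress at its start.

Only an $o(1)$ fraction of cells contain a change of context, a change of the tracked sets, or the discovery of a backup run. We may therefore ignore the slots of a cell from the first such event onward.

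In context $\{e\}$, a look is *good* if it is at a pool of some $v\in e$ and its age is at least $(1-\zeta)\kappa T_0$. Condition on the start of the cell. Let $\ell$ be the expected fraction of its slots that are lost. Let $x_b,x_s,x_g,x_w$ be the expected fractions spent on backup looks, searches, good looks and other pool looks. Then
$$\ell\ge x_b+x_s+x_g+x_w-o(1).\tag{8}$$
We claim that
$$\ell\ge\lambda\mathbf 1\{\text{unshielded}\}+\lambda(u/\varphi)x_b+(1-\zeta)x_s-o(1).\tag{9}$$

For shielded cells, and for contexts with two or more demands, this follows from (8) and $\lambda u/\varphi\le1$.

In any other cell, a free slot that pays must lie in a known run of a tracked pool channel. By (7), the pool runs already known at the start of the cell have expected total remaining length $O(T_0)=o(T_1)$. The remaining runs are accounted for by the credits of looks within the cell.

- *Case 1: The context is empty.* Lemma 6 gives $1\le\ell+(u/\varphi)x_w+o(1)$. With (8), this gives $(1+u/\varphi)\ell\ge1+(u/\varphi)(x_b+x_s)-o(1)$, which implies (9).

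- *Case 2: The context is $\{e\}$.* The expected fraction of free slots is $\varphi+o(1)$. Since $\Delta^{1-\zeta}\ge2\Delta/\zeta$, a pool look that is not good has expected credit at most $u-\Delta/\zeta+o(1)$. Thus
$$\varphi\le\ell+(u+\Delta)x_g+(u-\Delta/\zeta)x_w+o(1).\tag{10}$$
Write $\lambda=\varphi/(1+u+\Delta')$. By (8) and (10),
$$(1+u+\Delta')\ell\ge\varphi+u(x_b+x_s)+\big[\Delta'\ell+(\Delta/\zeta)x_w-\Delta x_g\big]-o(1).$$
Since $u\ge\zeta^{-2}$, (9) follows once the bracket is shown to be at least $-o(1)$.

  If $e$ is served, then $\Delta'=\Delta$, and (8) suffices.

  If $e$ is not served, its pools contain at most $(1-2\zeta)R_0$ tracked channels. Each allows at most $1+T_1/((1-\zeta)\kappa T_0)$ good looks in the cell. So $(u+\Delta)x_g\le(1-\zeta)\varphi$ for large $n$. Now (10) gives $\zeta\varphi\le\ell+ux_w+o(1)$, and hence
$$x_g\le\varphi/u\le\zeta\ell+x_w/\zeta+o(1),$$
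as required for $\Delta'=\zeta\Delta$.

**Step 2: Paying for shielded cells.** A backup look discovers a run with probability at most $(u/\varphi)/T_2$. That run shields at most $T_2/T_1+1$ cells on average.

The value of $\lambda$ in a shielded cell equals its value in the cell of discovery, with two possible exceptions. The run may be older than $\sqrt G\,T_2$, or the context or tracked sets may have changed in the last $2\sqrt G\,T_2$ slots. These exceptions affect an $o(1)$ fraction of cells. On average, therefore,
$$\mathbb E[\lambda\mathbf 1\{\text{shielded}\}]\le(u/\varphi)\mathbb E[\lambda x_b]+o(1).$$
With (9), the fraction of lost slots is at least the average of
$$\mathbb E\Big[\lambda+(1-\zeta)\sigma\sum_vy_v\Big]-o(1).$$

**Step 3: Extracting a vertex cover.** Over $\sqrt G\,T_3$ slots, the vector $y$ changes with average probability $o(1)$. Over the same time, the context forgets its past up to total variation $o(1)$. So we may take the context to be stationary and independent of $y$.

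Each singleton context has probability $\theta_1$. Relative to $\varphi/(1+u)$, it lowers $\lambda$ by $\Gamma$ if served, and by at most $2\zeta\Gamma$ otherwise. Hence
$$1-J^*\ge\lambda_0-\Gamma\theta_1\Big(2\zeta M+\sup_{y\ge0}\Big[\#\{\text{served demands}\}-3(1-\zeta)\sum_vy_v\Big]\Big)-o(1).$$

Let $\mathcal X=\{v:y_v>1/2-\zeta\}$. Every served edge meets $\mathcal X$, and at most $|\mathcal E|-\tau+|\mathcal X|$ edges meet $\mathcal X$.

The two singleton demands of $v$ are served only if $y_v>1-2\zeta$. The quantity $3(1-\zeta)y_v-2\cdot\mathbf 1\{y_v>1-2\zeta\}$ is nonnegative for all $v$, and it is at least $1-9\zeta$ for $v\in\mathcal X$. The supremum is thus at most $|\mathcal E|-\tau+9\zeta n$.

Using $n\le M/2$ and $M\theta_1\le\theta$, we get
$$1-J^*\ge\lambda_0-\Gamma\theta_1(|\mathcal E|-\tau)-6.5\,\zeta\Gamma\theta-o(1).\qquad∎$$

## Appendix E: Proof of the Lower Bound in Lemma 7

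Let $\mathcal X$ be a minimum vertex cover. Assign to each demand that meets $\mathcal X$ one of its vertices in $\mathcal X$. There are $|\mathcal E|+2\tau$ such *assigned* demands. Let $R=\lceil(1+2\zeta)R_0\rceil$. The following policy uses no side information.

1. For each $v\in\mathcal X$, keep a cyclic list of $R$ channels of its pool whose switches were last seen on. When one is seen off, suspend everything else. Search that pool, least recently sensed channel first, until a replacement is found.
2. Outside searches, read all context channels and the channel being held, if any, once every $n^2$ slots and after each search. Act on the latest readings.
3. Sense a paying context channel if there is one. Otherwise sense the held channel if there is one. Otherwise make a look.
4. If the context is a single assigned demand, look at the next channel in the list of its vertex. Otherwise look at the next backup channel in cyclic order. If the look finds a leaf, hold that channel until a reading shows the center.

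**Step 1: Overheads.** Each search is made at age at least $GT_4/2$, so it succeeds with probability at least $(1-o(1))\omega$. Replacements are needed at rate at most $\tau R/T_4$. Searches thus occupy at most a fraction $(1+2\zeta)\sigma\tau+o(1)$ of the slots.

Readings occupy a fraction $O(M/n^2)=o(1)$. Outside searches, they are out of date in a fraction $O(Mn^2/G)=o(1)$. Contexts with two or more demands have probability at most $\theta^2$. Every other lost slot is a look made on correct readings, which we call a *correct* look.

**Step 2: The pool channels are well rested.** Let $I$ be an interval of $\lceil(1+\zeta)\kappa T_0\rceil$ slots. We show that $I$ contains $R-1$ pool looks with probability $o(1)$, averaged over its position and disregarding intervals that lie entirely within a search.

With probability $1-o(1)$, all of the following hold:

- The context is constant on $I$.
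- The interval contains no search and no first look at a replacement channel.
- The readings are out of date in only $o(T_0)$ slots.

If the context is not a single assigned demand, $I$ then contains only $o(T_0)$ pool looks. Otherwise, with probability $1-o(1)$, it contains at most $(\varphi+o(1))|I|$ free slots.

Consider the successive correct pool looks from the start of $I$, and count only their credits from leaves $1,\dots,d$. Their ages are at least $R-1$. By Lemma 6, each credit has conditional mean $u+\Delta-1-o(1)$. By (7), it has second moment $O(T_0/G)$. It is also determined before the next look, since the policy waits for the run to end.

Chebyshev's inequality for martingales now applies. With probability $1-o(1)$, the first $R-o(T_0)$ of these looks, together with their runs, would occupy at least
$$(u+\Delta-o(1))R=(1+2\zeta-o(1))\,\varphi\kappa T_0$$
free slots. This is more than $I$ contains, which proves the assertion.

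Between two looks at the same listed channel, the other $R-1$ channels of its list are looked at. Hence pool looks of age less than $(1+\zeta)\kappa T_0$ occupy an $o(1)$ fraction of the slots. By Lemma 6, the other correct pool looks have expected credit at least
$$u+\Delta-\Delta^{1+\zeta}-o(1)\ge u+(1-\zeta)\Delta-o(1).$$

**Step 3: Counting the looks.** The policy holds only one run at a time. Correct looks and the slots credited to them are therefore distinct free slots of the same context. The exceptions are the slots of discovery, and runs that are interrupted by a change of context or by a search. These account for an $o(1)$ fraction of the slots.

So, up to $o(1)$ overall, the rate of correct looks in each kind of context is at most its rate of free slots divided by one plus the expected credit. That credit is $u/\varphi$ in the empty context, $u$ for an unassigned demand, and at least $u+(1-\zeta)\Delta$ for an assigned one. Each assigned demand thus saves at least $(1-\zeta)\Gamma\theta_1$ relative to $\lambda_0$. Adding the overheads and using $\theta^2=\zeta\Gamma\theta$,
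$$\begin{aligned}1-J^*&\le\lambda_0-(1-\zeta)\Gamma\theta_1(|\mathcal E|+2\tau)+3(1+2\zeta)\Gamma\theta_1\tau+\theta^2+o(1)\\&\le\lambda_0-\Gamma\theta_1(|\mathcal E|-\tau)+5\zeta\Gamma\theta+o(1).\qquad∎\end{aligned}$$

## References

[1] P. Whittle, "Restless bandits: Activity allocation in a changing world," *J. Appl. Probab.*, vol. 25A, 1988.

[2] R. Weber and G. Weiss, "On an index policy for restless bandits," *J. Appl. Probab.*, vol. 27, 1990.

[3] C. Papadimitriou and J. Tsitsiklis, "The complexity of optimal queuing network control," *Math. Oper. Res.*, vol. 24, 1999.

[4] K. Liu and Q. Zhao, "Indexability of restless bandit problems and optimality of Whittle's index for dynamic multichannel access," arXiv:0810.4658, 2008.

[5] J. Le Ny, M. Dahleh, and E. Feron, "Multi-UAV dynamic routing with partial observations using restless bandit allocation indices," *Proc. American Control Conf.*, 2008.

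[6] S. Ahmad, M. Liu, T. Javidi, Q. Zhao, and B. Krishnamachari, "Optimality of myopic sensing in multichannel opportunistic access," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[7] S. Guha, K. Munagala, and P. Shi, "Approximation algorithms for restless bandit problems," *J. ACM*, vol. 58, 2010.

[8] H. S. Wang and N. Moayeri, "Finite-state Markov channel: A useful model for radio communication channels," *IEEE Trans. Veh. Technol.*, vol. 44, 1995.

[9] Y. Ouyang and D. Teneketzis, "On the optimality of myopic sensing in multi-state channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[10] K. Liu, "Relaxed indexability and index policy for partially observable restless bandits," arXiv:2107.11939.

[11] K. Liu and Q. Jia, "A $t$-step boundary approximation and policy-evaluation index for partially observable restless bandits," arXiv:2608.24167, 2026.

[12] R. Meshram, A. Krishna, and K. R. Kaza, "Whittle index policy for three state collapsing bandits," arXiv:2610.36733, 2026.

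[13] R. Ortner, D. Ryabko, P. Auer, and R. Munos, "Regret bounds for restless Markov bandits," arXiv:1209.2693, 2012.

[14] J. Brody and E. Verbin, "The coin problem and pseudorandomness for branching programs," *Proc. FOCS*, 2010.

[15] J. Steinberger, "The distinguishability of product distributions by read-once branching programs," *Proc. CCC*, 2013.

[16] T. Steinke, S. Vadhan, and A. Wan, "Pseudorandomness and Fourier growth bounds for width 3 branching programs," arXiv:1405.7028, 2014.

[17] E. Solan, "Continuity of the value of competitive Markov decision processes," *J. Theoret. Probab.*, vol. 16, 2003.

[18] M. Datar, A. Gionis, P. Indyk, and R. Motwani, "Maintaining stream statistics over sliding windows," *SIAM J. Comput.*, vol. 31, 2002.

[19] G. Iyengar, "Robust dynamic programming," *Math. Oper. Res.*, vol. 30, 2005.

[20] S. Aaronson, R. Impagliazzo, and D. Moshkovitz, "AM with multiple Merlins," *Proc. CCC*, 2014.

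[21] R. Impagliazzo, R. Paturi, and F. Zane, "Which problems have strongly exponential complexity?" *J. Comput. Syst. Sci.*, vol. 63, 2001.

[22] I. Dinur, "The PCP theorem by gap amplification," *J. ACM*, vol. 54, 2007.

[23] C. Papadimitriou and M. Yannakakis, "Optimization, approximation, and complexity classes," *J. Comput. Syst. Sci.*, vol. 43, 1991.
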